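\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\newcommand*{\KK}{\mathrm{KKO}}
\newcommand*{\KO}{\mathrm{KO}}
\newcommand*{\K}{\mathrm{K}}
\newcommand*{\Rep}{\mathrm{R}}
\newcommand*{\RO}{\mathrm{RO}}
\newcommand*{\SU}{\mathrm{SU}}
\newcommand*{\Cont}{\mathrm{C}}
\newcommand*{\Tang}{\mathrm{T}}
\newcommand*{\id}{\mathrm{id}}
\newcommand*{\ev}{\mathrm{ev}}
\newcommand*{\Ex}{\mathcal E}
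\newcommand*{\Z}{\mathbb Z}
\newcommand*{\Q}{\mathbb Q}
\newcommand*{\R}{\mathbb R}
\newcommand*{\C}{\mathbb C}
\newcommand*{\F}{\mathbb F}

\begin{document}
\title[A real equivariant Lefschetz formula]{A Lefschetz formula for correspondences\\ in real equivariant K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the equivariant Lefschetz formula of Dell'Ambrogio, Emerson and Meyer to real K-theory in all degrees, and remove its orientability assumption on the excess intersection bundle. The torsion part of the Lefschetz index, an equivariant mod~2 index, is computed by a Hattori--Stallings trace on united K-theory. The resulting formula determines the Lefschetz index for every compact Lie group with an odd number of components. This range is optimal: for any other compact Lie group, no K-theory with coefficients of finite type determines the Lefschetz index.
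\end{abstract}

\maketitle

\section{Introduction}

Dell'Ambrogio, Emerson and Meyer~\cite{DEM} extended the Lefschetz--Hopf theorem from self-maps to equivariant correspondences in complex K-theory. Our goal is to find the corresponding theorem in real K-theory, where Lefschetz indices may be torsion, and to decide for which groups such a theorem exists.

Let $G$ be a compact Lie group and $X$ a closed smooth $G$-manifold. A smooth correspondence
\begin{equation}\label{eq:corr}
X\xleftarrow{b}(M,\xi)\xrightarrow{f}X
\end{equation}
consists of a $G$-manifold~$M$ of finite orbit type, a compactly supported equivariant K-theory class~$\xi$ on~$M$, and smooth $G$-maps $b$ and~$f$, where $f$ is K-oriented. It defines an endomorphism~$\varphi$ of~$\Cont(X)$ in the equivariant Kasparov category, and all endomorphisms arise in this way~\cite{EM:corr}. Since $\Cont(X)$ is dualisable, $\varphi$ has a categorical trace $\tr(\varphi)$, called its \emph{Lefschetz index}. The maps $b$ and~$f$ \emph{intersect smoothly} if
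\[
Q=\{m\in M\mid b(m)=f(m)\}
\]
is a submanifold with tangent bundle $\ker(Df-Db)$. The cokernel~$\Ex$ of $Df-Db$ over~$Q$ is the \emph{excess intersection bundle}.

The main theorem of~\cite{DEM} treats complex K-theory and assumes that $\Ex$ is equivariantly K-oriented. It identifies
\begin{enumerate}
\item the index of the Dirac operator on~$Q$, twisted by~$\xi$ and by the Euler class of~$\Ex$;
\item the supertrace of~$\varphi$ on $\K^*_G(X)$, taken over the field of fractions of~$\Rep(G)$.
\end{enumerate}
Both are equal to $\tr(\varphi)$. Here $G$ is a Hodgkin group, that is, connected with torsion-free fundamental group. For a general~$G$, one uses the Cartan subgroups $S\cong\mathbb T^r\times\Z/k$ of~\cite{Segal}. The localisation of~$\Rep(S)$ at the $k$th cyclotomic polynomial is a field~$F_S$, the map $\Rep(G)\to\prod_S F_S$ is injective, and $\tr(\varphi)$ is mapped to the supertraces on $\K^*_S(X)\otimes_{\Rep(S)}F_S$; see \cite[Theorem~3.23]{DEM}. The homological formula for the trivial group is due to Emerson~\cite{Emerson}.

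In real K-theory, $\varphi$ has a degree $d\in\Z/8$ and $\tr(\varphi)$ lies in $\KO^G_d=\KO_G^{-d}(\mathrm{pt})$. For $d\equiv1,2\bmod 4$ this group contains the equivariant versions of the mod~2 indices of Atiyah and Singer~\cite{AS}. The local formula of~\cite{DEM} remains valid, but, as noted in \cite[Section~3]{DEM}, the homological method loses these torsion invariants. No supertrace over a field can be expected to recover them, because the generator $\eta\in\KO_1$ is nilpotent and equal to its own trace.

In Section~\ref{sec:local} we remove the orientability assumption, for all~$G$ and for both real and complex K-theory. The virtual bundle $\Tang Q-\Ex$ is always K-oriented. This suffices to define a Dirac type class~$D_Q$ on~$Q$, and $\tr(\varphi)$ is its index $\ind(D_Q,\xi)$ with coefficients in~$\xi|_Q$.

Section~\ref{sec:homological} contains the homological formula for the torsion. The role of the Cartan subgroups is played by a homomorphism
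\[
\kappa\colon H=\SU(2)^m\to G
\]
built from Kostant's cascade of orthogonal roots. Let $U(X)$ be the $H$-equivariant version of Bousfield's united K-theory of~$X$: its real, complex and self-conjugate K-theory together with the operations between them. We show that $U(X)$ has a resolution of length at most $m+1$ by finitely generated projective modules. So the induced endomorphism $U(\varphi)$ has a Hattori--Stallings trace
\[
\theta(U(\varphi))\in\F_2[x_1,\dotsc,x_m],
\]
where $x_i\in\KO^H_4$ is the standard representation of the $i$th factor.

\begin{theorem}\label{the:main}
Let $G$ be a compact Lie group and $X$ a closed $G$-manifold. Let~\eqref{eq:corr} be a smooth correspondence in real K-theory, with $\xi\in\KO_G^{\dim M-\dim X-d}(M)$, and let $\varphi$ be its class. Assume that $b$ and~$f$ intersect smoothly. Then $\ind(D_Q,\xi)\in\KO^G_d$ has the following properties.
\begin{enumerate}
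\item[(a)] If $d$ is even and $S$ is a Cartan subgroup, the image of its complexification in~$F_S$ is the supertrace of~$\varphi$ on $\K^*_S(X)\otimes_{\Rep(S)}F_S$.
\item[(b)] If $d\equiv e\bmod 4$ with $e\in\{1,2\}$, then
\[
\kappa^*\ind(D_Q,\xi)=\eta^e\cdot\theta(U(\varphi)).
\]
\end{enumerate}
If $G$ has an odd number of connected components, then $\ind(D_Q,\xi)$ is the only element of~$\KO^G_d$ with these properties.
\end{theorem}

In particular, this is a complete Lefschetz formula for all connected groups. Remark~\ref{rem:general} explains how to treat correspondences that do not intersect smoothly.

One would like a formula for all compact Lie groups, perhaps using further subgroups, twisted K-theory or finite coefficients. Any finite list of such theories has the form $X\mapsto\KO^G_*(\Cont(X)\otimes D)$ for a separable real $G$-C*-algebra~$D$. We say that $D$ has \emph{finite type} if this $\RO(G)$-module is finitely generated for every closed $G$-manifold~$X$. Some such condition is needed, since the direct sum of the duals of all~$\Cont(X)$ detects every morphism tautologically. Section~\ref{sec:even} shows that the hypothesis in Theorem~\ref{the:main} is exactly the right one.

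\begin{theorem}\label{the:sharp}
The following are equivalent for a compact Lie group~$G$:
\begin{enumerate}
\item[(i)] $G$ has an odd number of connected components;
\item[(ii)] there is a real $G$-C*-algebra~$D$ of finite type such that, for every closed $G$-manifold~$X$, the Lefschetz index of a real self-correspondence of~$X$ is determined by the induced map on $\KO^G_*(\Cont(X)\otimes D)$.
\end{enumerate}
If the number of components is even, then for every~$D$ of finite type there is a self-correspondence of degree~$2$ that induces the zero map and has non-zero Lefschetz index.
\end{theorem}

This has no counterpart in complex K-theory, where the Cartan subgroups always suffice. An algebraic prototype is Ferrand's endomorphism of a perfect complex that vanishes on homology but has non-zero trace~\cite{Ferrand}. Ma, Shi, Xu and Zhang~\cite{MSXZ} have recently constructed non-zero maps of finite $G$-spectra that vanish on all equivariant homotopy groups. In Theorem~\ref{the:sharp} the homology theory is prescribed arbitrarily, and the trace must survive.

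Unless stated otherwise, C*-algebras are real and separable and tensor products are spatial. We write $\KK^G_*$ for real Kasparov theory, graded modulo~$8$, and write Kasparov products as compositions. The category~$\KK^G$ is triangulated, and extensions with an equivariant completely positive contractive section give exact triangles~\cite{MN}. We call such extensions semisplit. Complexification and realification are denoted by $c$ and~$r$.

\section{The local formula without orientations}\label{sec:local}

Twisted K-theory is suggested in \cite[Section~2.6.2]{DEM} as a way to treat non-orientable excess bundles. We carry this out with Clifford algebras, which are also used for self-maps in \cite{EM:Euler,EM:Lef}. The proof reduces to the transverse case of \cite[Theorem~2.18]{DEM} by a stabilisation modelled on Dold's fixed point index~\cite{Dold}. An orientation means an equivariant Spin structure. With Spin$^c$ structures instead, the whole section applies to complex K-theory.

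\subsection{The Dirac class of a coincidence manifold}

We recall three constructions of Kasparov \cite{Kas80,Kas88}. Let $V$ be a Euclidean $G$-vector bundle over a $G$-manifold~$Q$, and let $\Cl(V)$ be the graded algebra of $\Cont_0$-sections of its Clifford bundle. Tensor products here are graded and taken over~$Q$.

First, there is a Bott class~$\beta_V$ from $\Cont_0(Q)$ to $\Cl(V)\otimes\Cont_0(V)$. It is multiplicative for direct sums, and its restriction to the zero section is the inclusion $u_V\colon\Cont_0(Q)\to\Cl(V)$. Secondly, an orientation of~$V$ gives an invertible spinor class~$s_V$ from $\Cont_0(Q)$ to~$\Cl(V)$, whose degree is the rank of~$V$. The Thom class is $(s_V^{-1}\otimes\id)\beta_V$. These classes are all $\Cont_0(Q)$-linear. Thirdly, there is a class $[d_Q]\in\KK^G_0(\Cl(\Tang Q),\R)$, and $[d_Q]s_{\Tang Q}$ is the class of the Dirac operator if $Q$ is oriented. By the Thom isomorphism, the class of the total space of~$V$ satisfies
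\begin{equation}\label{eq:Thom}
[d_V]\circ(\id_{\Cl(\Tang Q)}\otimes\beta_V)=[d_Q].
\end{equation}

Now consider~\eqref{eq:corr}. Embed $X$ in an orthogonal representation~$W$, with normal bundle~$\nu$. Replacing $W$ by~$W^8$, we may assume that $W$ is oriented, has an invariant complex structure, and has dimension divisible by~$8$. The orientation of~$f$ is then an orientation of $\Tang M\oplus f^*\nu$.

Suppose that $b$ and~$f$ intersect smoothly. Over~$Q$, put $\Delta=Df-Db$ and $N=\operatorname{im}(\Delta)\oplus f^*\nu\subseteq Q\times W$. The surjection $\Delta\oplus\id\colon\Tang M\oplus f^*\nu\to N$ has kernel~$\Tang Q$. Hence both bundles
\begin{equation}\label{eq:two}
\Tang Q\oplus N\cong(\Tang M\oplus f^*\nu)|_Q,\qquad \Ex\oplus N\cong Q\times W
\end{equation}
are oriented. Since $\Cl(N)$ is invertible for the tensor product over~$Q$, there is a unique $\Cont_0(Q)$-linear class~$s$ from $\Cl(\Ex)$ to $\Cl(\Tang Q)$ with
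\[
s\otimes\id_{\Cl(N)}=s_{\Tang Q\oplus N}\circ s_{\Ex\oplus N}^{-1}.
\]

\begin{definition}
Let $D_Q=[d_Q]\circ s\circ u_{\Ex}\in\KK^G_{\dim M-\dim X}(\Cont_0(Q),\R)$, and let $\ind(D_Q,\xi)=D_Q\circ\xi|_Q$.
\end{definition}

If $\Ex$ is oriented, then $s\circ s_{\Ex}$ orients~$Q$ and $s_{\Ex}^{-1}u_{\Ex}$ is the Euler class. So we recover the twisted Dirac operator of~\cite{DEM}. For the identity correspondence we have $s=\id$, and $D_Q$ is the de Rham operator, as in~\cite{EM:Euler}.

\subsection{Computation of the Lefschetz index}

\begin{theorem}\label{the:local}
If $b$ and~$f$ intersect smoothly, then $\tr(\varphi)=\ind(D_Q,\xi)$.
\end{theorem}

\begin{proof}
Let $B\subseteq W$ be an open ball around~$0$, so small that the nearest point projection~$\pi$ onto~$X$ is a submersion on $X+B$. Let $\tau_W\in\KO^0_G(B,B\setminus\{0\})$ be the Thom class. By a Thom modification and the homotopy $\pi(b(m)+tw)$, the class~$\varphi$ is represented by
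\[
X\xleftarrow{b'}(M\times B,\xi\cdot\tau_W)\xrightarrow{f'}X,\qquad b'(m,w)=\pi(b(m)+w),\quad f'(m,w)=f(m).
\]
Differentiating in~$w$ shows that $b'$ and~$f'$ are transverse. Let $Q'$ be their coincidence manifold and $p\colon Q'\to B$ the projection. By \cite[Theorem~2.18]{DEM},
\begin{equation}\label{eq:general}
\tr(\varphi)=\ind(D_{Q'},\xi\cdot p^*\tau_W).
\end{equation}
Here $D_{Q'}$ is the ordinary Dirac operator for the orientation of~$Q'$ determined by
\[
0\to\Tang Q'\to(\Tang M\oplus f^*\nu)\oplus W\to f^*(\Tang X\oplus\nu)=W\to0,
\]
where the last map is $Df'-Db'$ on $\Tang M\oplus W$ and the identity on~$f^*\nu$.

The zero set of~$p$ is~$Q$. Along~$Q$, split $w\in W$ into its tangential and normal parts $w_{\Tang}$ and~$w_\nu$. The last map above is $(y,v,w)\mapsto\Delta y-w_{\Tang}+v$. So $(y,w_\nu)$ are coordinates on $\Tang Q'|_Q$, and they identify it with $\Tang M\oplus f^*\nu$. This identification preserves orientations because the automorphism
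\[
(y,v,w)\mapsto(y,\,w_\nu,\,\Delta y-w_{\Tang}+v)
\]
is equivariantly homotopic to the identity. Indeed, scale $\Delta$ to zero and deform $(v,w_\nu)\mapsto(w_\nu,v)$ through reflections to $(v,-w_\nu)$. This gives $\id\oplus(-\id_W)$, and the complex structure connects $-\id_W$ to~$\id_W$.

In these coordinates $Dp=\Delta\oplus\id$. Thus $Dp$ identifies the normal bundle of $Q\subseteq Q'$ with $N\subseteq Q\times W$. By excision, we may replace $Q'$ in~\eqref{eq:general} by a tubular neighbourhood~$N$, oriented as in~\eqref{eq:two}. Replace $p$ by~$Dp$ through the homotopy $p(q,tn)/t$, and $\xi$ by the pull-back of~$\xi|_Q$ through $(q,n)\mapsto(q,tn)$. The product stays supported in a fixed compact subset of~$Q$.

The restriction of the Thom class of $\Ex\oplus N$ to~$N$ is $(s_{\Ex\oplus N}^{-1}\otimes\id)(u_{\Ex}\otimes\beta_N)$. The Dirac class of the manifold~$N$ is $[d_N](s_{\Tang Q\oplus N}\otimes\id)$. Their composite is
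\[
[d_N]\circ(su_{\Ex}\otimes\beta_N)=[d_Q]\circ s\circ u_{\Ex}=D_Q
\]
by~\eqref{eq:Thom}. Applying it to~$\xi|_Q$ finishes the proof.
\end{proof}

\begin{remark}\label{rem:general}
Equation~\eqref{eq:general} needs no assumption on $b$ and~$f$, and its right hand side depends only on a neighbourhood of the coincidence set. With this local index in place of $\ind(D_Q,\xi)$, Theorem~\ref{the:main} holds for every smooth correspondence.
\end{remark}

\section{The homological formula for mod 2 indices}\label{sec:homological}

Hattori--Stallings traces are used in \cite[Section~4]{DEM} for complex K-theory and Hodgkin groups. That approach needs finite projective resolutions, which usually do not exist over~$\KO^G_*$. We obtain them by passing to united K-theory and to the groups $H=\SU(2)^m$, $m\ge0$. Then we show that these groups see all torsion in the cases covered by Theorem~\ref{the:main}.

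Recall that $\KO_*=\Z[\eta,\alpha]/(2\eta,\eta^3,\eta\alpha,\alpha^2-4)$, with $\alpha$ of degree~$4$ and $c(\alpha)=2$. The module $\KO^G_*$ is a direct sum of the following pieces. A self-dual irreducible complex representation~$V$ contributes a free summand with a generator~$[V]$ such that $c[V]=V$. Its degree is $0$ if $V$ has real type and $4$ if $V$ has quaternionic type. A pair of non-isomorphic dual irreducible representations contributes a copy of~$\K_*$. Since $rc=2$, the kernel of~$c$ is the torsion subgroup, and this lives in degrees $1,2\bmod4$.

\subsection{United K-theory and its trace}

Let $T=\{g\in\Cont([0,1],\C)\mid g(1)=\overline{g(0)}\}$, and put
\[
\Omega=\R\oplus\C\oplus T,\qquad\Lambda=\KK_*(\Omega,\Omega).
\]
We use the following results of Bousfield~\cite{Bousfield} and Boersema \cite{Boersema1,Boersema2}. In~$\KK$, the algebras $\C$ and~$T$ are cones of $\eta$ and~$\eta^2$. The united K-theory $\K^{\mathrm{CRT}}(B)$ of any real C*-algebra~$B$ has projective dimension at most one in Bousfield's category of CRT-modules. The shifts of $\K^{\mathrm{CRT}}(\Omega)$ are finitely generated projective generators of this category, and $\KK_*(\Omega,B)\cong\Hom_*(\K^{\mathrm{CRT}}(\Omega),\K^{\mathrm{CRT}}(B))$. So CRT-modules may be identified with graded right $\Lambda$-modules, and $\K^{\mathrm{CRT}}(B)$ with $\KK_*(\Omega,B)$.

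Let $H$ act trivially on~$\Omega$. The united K-theory of an $H$-C*-algebra~$A$ is
\[
U(A)=\KK^H_*(\Omega,A),
\]
as a right module over $\KK^H_*(\Omega,\Omega)$. We write $U(X)$ for $U(\Cont(X))$. Lemma~\ref{lem:add} below shows that all objects in the thick subcategory generated by~$\R$, and $\Omega$ in particular, are dualisable with duals in the same subcategory.

\begin{lemma}\label{lem:ring}
We have $\KO^H_*=\KO_*[x_1,\dotsc,x_m]$ and $\KK^H_*(\Omega,\Omega)=\Lambda[x_1,\dotsc,x_m]$, with central variables of degree~$4$.
\end{lemma}

\begin{proof}
Every irreducible representation of~$H$ is self-dual, and its type is given by the action of $(-1,\dotsc,-1)$. Hence the complexification of a monomial in the~$x_i$ is a sum of irreducible representations~$V$ of one type. Since $c$ is injective in degrees $0$ and~$4$, the monomial is the corresponding sum of classes~$[V]$. As $\Rep(H)$ is the polynomial ring on the $c(x_i)$, the monomials form a $\KO_*$-basis. Therefore the map $\KO_*(B)[x_1,\dotsc,x_m]\to\KO^H_*(B)$ is invertible for all~$B$ in the thick subcategory of~$\KK$ generated by~$\R$. Take $B=\Omega^*\otimes\Omega$.
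\end{proof}

We abbreviate $x=(x_1,\dotsc,x_m)$. Define $\theta\colon\Lambda\to\F_2$ by $\tr(\lambda)=\eta^e\theta(\lambda)$ for $\lambda$ of degree $e=1,2$, and by zero in the other degrees. Extend it $\Z[x]$-linearly to $\theta\colon\Lambda[x]\to\F_2[x]$. Since $\KO_5=\KO_6=0$, we have
\begin{equation}\label{eq:theta}
\tr(\lambda)=\eta^e\theta(\lambda)\qquad\text{for $\lambda\in\Lambda[x]_d$, $d\equiv e\bmod4$, $e\in\{1,2\}$.}
\end{equation}

The function~$\theta$ is completely explicit. It vanishes on morphisms between different summands of~$\Omega$. Let $\beta$ and~$\psi$ be the Bott element and complex conjugation on~$\C$, let $\varepsilon\colon\R\to T$ be the unit, and let $\tau\in\KK_1(T,\R)$ be Bousfield's operation, which satisfies $\tau\varepsilon=\eta$. The endomorphisms of the three summands in degrees $1$ and~$2$ are spanned by the following elements; see \cite[Section~2.1]{Boersema2}.
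\[
\begin{array}{c|ccccccc}
\lambda&\eta\,\id_\R&\eta^2\id_\R&\beta&\beta\psi&\eta\,\id_T&\varepsilon\tau&\eta\varepsilon\tau\\\hline
\theta(\lambda)&1&1&1&0&0&1&1
\end{array}
\]
The last two values follow from cyclicity of the trace. The value on $\eta\,\id_T$ is zero because $T$ complexifies to the functions on a circle, so that $\tr(\id_T)=0$. The algebra~$\C$ is self-dual, with unit and counit given by $c$ and~$r$ on the diagonal summand of $\C\otimes_\R\C$. Hence $\tr(\beta)=r\beta c=\eta^2$. Finally, $\tr(\beta\psi)=0$ because $\psi\otimes\id$ exchanges the two summands.

\begin{definition}\label{def:HS}
Let $P$ be a finitely generated projective graded $\Lambda[x]$-module, with a homogeneous dual basis $(p_i,p_i^*)$. For a homogeneous endomorphism~$g$ of~$P$, put $\theta(g)=\sum_i\theta(p_i^*(gp_i))$. If a module has a finite resolution by such modules and an endomorphism~$g$ of it lifts to the chain map~$(g_j)$, its \emph{Hattori--Stallings trace} is $\theta(g)=\sum_j\theta(g_j)$.
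\end{definition}

No signs are needed in characteristic~$2$. The proof of the next theorem works for any choice of resolution, lift and dual bases. So it also shows that these choices do not matter in the cases we use.

\begin{theorem}\label{the:HS}
Let $H=\SU(2)^m$. Let $A$ be dualisable in~$\KK^H$, and assume that its complexification is equivariantly KK-equivalent to a type~I C*-algebra. Then $U(A)$ has a resolution of length at most $m+1$ by finitely generated projective $\Lambda[x]$-modules. If $\varphi\in\KK^H_d(A,A)$ and $d\equiv e\bmod4$ with $e\in\{1,2\}$, then
\[
\tr(\varphi)=\eta^e\cdot\theta(U(\varphi)).
\]
\end{theorem}

We prove this in Section~\ref{sec:proofHS}, after establishing the additivity of traces that it needs.

\begin{remark}
Self-conjugate K-theory cannot be omitted, even for the trivial group. The endomorphism $\eta\varepsilon\tau$ of~$T$ has trace~$\eta^2$ and vanishes on complex K-theory. It also vanishes on~$\KO_*(T)$: the image of~$\tau$ in~$\KO_*$ is $\ker\eta^2$, and $\eta\cdot\ker\eta^2\subseteq\eta^2\KO_*=\ker\varepsilon$.
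\end{remark}

\subsection{Additivity of traces}

In~\cite{DEM}, additivity is deduced from the formula over fields, so that argument does not cover torsion. We give a direct proof, adapting May's argument~\cite{May} to extensions of C*-algebras.

\begin{lemma}\label{lem:add}
Let $G$ be a compact Lie group and let $I\xrightarrow{i}B\xrightarrow{p}C\to I[1]$ be an exact triangle in~$\KK^G$ with $I$ and~$B$ dualisable. Then $C$ is dualisable, and its dual is the fibre of $i^*\colon B^*\to I^*$. If $\varphi_B\in\KK^G_d(B,B)$ satisfies $p\varphi_Bi=0$, then there are endomorphisms $\varphi_I$ and~$\varphi_C$ of degree~$d$ with
\[
i\varphi_I=\varphi_Bi,\qquad\varphi_Cp=p\varphi_B,\qquad\tr(\varphi_B)=\tr(\varphi_I)+\tr(\varphi_C).
\]
\end{lemma}

\begin{proof}
Every exact triangle is isomorphic to one that comes from a semisplit extension. So we may assume that $I\to B\to C$ is a semisplit extension, and that there is another one $C'\xrightarrow{i'}B'\xrightarrow{p'}I'$ in which $B'$ and~$I'$ are the duals of $B$ and~$I$ and $p'$ is the transpose of~$i$. The counits satisfy $\ev_B(1\otimes i)=\ev_I(p'\otimes1)$.

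The ideal $J=B'\otimes I+C'\otimes B$ fits into semisplit extensions
\[
J\xrightarrow{j}B'\otimes B\to I'\otimes C,\qquad
C'\otimes B\to J\xrightarrow{q_I}I'\otimes I,\qquad
B'\otimes I\to J\xrightarrow{q_C}C'\otimes C,
\]
where $q_I$ and~$q_C$ are the restrictions of $p'\otimes1$ and $1\otimes p$. The morphism $\ev_Bj-\ev_Iq_I$ vanishes on $B'\otimes I$. Hence there is $\ev_C\in\KK^G_0(C'\otimes C,\R)$ with
\begin{equation}\label{eq:ev}
\ev_Bj=\ev_Iq_I+\ev_Cq_C.
\end{equation}
Restricting this to $C'\otimes B$ gives $\ev_B(i'\otimes1)=\ev_C(1\otimes p)$. Composing it with the boundary map of the first of the three extensions gives $\ev_I(1\otimes\partial)=\pm\ev_C(\partial'\otimes1)$, by naturality; here $\partial$ and~$\partial'$ are the boundary maps of $I\to B\to C$ and $C'\to B'\to I'$. Thus, for any objects $Y$ and~$Z$, the three pairings map the long exact sequence of $\KK^G_*(Y,Z\otimes{-})$ for $C'\to B'\to I'$ to that of $\KK^G_*(Y\otimes{-},Z)$ for $I\to B\to C$, commuting up to sign. By the Five Lemma, $\ev_C$ is the counit of a duality. Its transpose of~$p$ is~$i'$.

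Let $z\in\KO^G_d(B'\otimes B)$ correspond to~$\varphi_B$, so that $\tr(\varphi_B)=\ev_Bz$. The image of~$z$ in $\KO^G_d(I'\otimes C)$ corresponds to $p\varphi_Bi=0$. So $z=jw$ for some~$w$. Let $\varphi_I$ and~$\varphi_C$ correspond to $q_Iw$ and~$q_Cw$. The first two assertions follow from $(1\otimes i)q_I=(p'\otimes1)j$ and $(i'\otimes1)q_C=(1\otimes p)j$, and the third from~\eqref{eq:ev}.
\end{proof}

Idempotents split in~$\KK^G$ because it has countable direct sums. Hence the dualisable objects form a thick subcategory.

\subsection{The trace computation}\label{sec:proofHS}

\begin{proof}[Proof of Theorem~\ref{the:HS}]
Let $\langle\R\rangle\subseteq\KK^H$ be the thick subcategory generated by~$\R$. Since $H$ is a Hodgkin group, \cite[Theorem~3.5]{DEM} shows that the complexification of~$A$ lies in the thick subcategory of the complex Kasparov category generated by~$\C$. Forgetting the complex structure gives $A\otimes\C\in\langle\R\rangle$. This object is the cone of $\eta\,\id_A$. By the octahedral axiom, the cone of $\eta^3\id_A$ belongs to~$\langle\R\rangle$ as well. Since $\eta^3=0$, it has $A$ as a summand. Thus $A\in\langle\R\rangle$.

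The ring~$\Lambda$ is finitely generated as an Abelian group, so $\Lambda[x]$ is Noetherian. Hence $U$ takes finitely generated values on~$\langle\R\rangle$. By the Green--Julg Theorem, the $\Lambda$-module underlying $U(A)$ is $\KK_*(\Omega,A\rtimes H)$, which has projective dimension at most one. For a graded ring~$R$, a central variable~$y$ and an $R[y]$-module~$E$, there is an exact sequence
\[
0\to E\otimes_RR[y]\xrightarrow{1\otimes y-y\otimes1}E\otimes_RR[y]\to E\to0,
\]
with a degree shift in the first term. So each variable increases the projective dimension by at most one. This gives the resolution.

We prove the trace formula for all $A\in\langle\R\rangle$, by induction on the length~$\ell$ of a given resolution $0\to P_\ell\to\dotsb\to P_0\to U(A)\to0$. Write $P_0=U(B)$, where $B$ is a summand of a finite sum of suspensions of~$\Omega$. Then $\KK^H_*(B,Y)=\Hom_*(P_0,U(Y))$ for all~$Y$. So the augmentation comes from a morphism $p\colon B\to A$. A dual basis of~$P_0$ consists of morphisms $p_i\colon\Omega\to B$ and $p_i^*\colon B\to\Omega$ with $\sum p_ip_i^*=\id_B$. Cyclicity of the trace and~\eqref{eq:theta} therefore prove the formula for~$B$. If $\ell=0$, the cone of~$p$ belongs to $\langle\R\rangle$ and has zero K-theory. Then $p$ is invertible and we are done.

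Let $\ell>0$ and form an exact triangle $I\xrightarrow{i}B\xrightarrow{p}A\xrightarrow{\partial}I[1]$. Then $U(\partial)=0$, and $P_\ell,\dotsc,P_1$ resolve~$U(I)$. So the formula holds for~$I$. Suppose first that $U(\varphi)=0$. Then $\varphi p=0$, so $\varphi=\varphi'\partial$ for some~$\varphi'$. Since $U(\partial\varphi')=0$, the formula for~$I$ gives
\begin{equation}\label{eq:ghost}
\tr(\varphi)=\pm\tr(\partial\varphi')=0.
\end{equation}

For general~$\varphi$, let $(g_j)$ be a chain map lifting $U(\varphi)$ and write $g_0=U(\varphi_B)$. Then $p\varphi_B=\varphi p$, so that Lemma~\ref{lem:add} applies and provides $\varphi_I$ and~$\varphi_A$. Since $U(p)$ is surjective, $U(\varphi_A)=U(\varphi)$. So $\tr(\varphi_A)=\tr(\varphi)$ by~\eqref{eq:ghost}. Since $U(i)$ is injective, $(g_j)_{j\ge1}$ lifts $U(\varphi_I)$. Hence
\[
\tr(\varphi)=\tr(\varphi_B)-\tr(\varphi_I)=\eta^e\sum_{j\ge0}\theta(g_j).\qedhere
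\]
\end{proof}

\subsection{Detection of torsion}

Let $G^0$ be the identity component of~$G$. Choose a maximal torus with Lie algebra~$\mathfrak t$ and a system of positive roots, and let $w_0$ be the longest element of the Weyl group. By \cite[Theorem~1.8 and Proposition~1.10]{Kostant}, $w_0$ is the product of the reflections in a set of strongly orthogonal roots $\gamma_1,\dotsc,\gamma_m$, the cascade. The root homomorphisms $\SU(2)\to G^0$ of the~$\gamma_i$ commute. They combine to a homomorphism
\[
\kappa\colon H=\SU(2)^m\to G
\]
with finite kernel. It identifies the Lie algebra of the diagonal torus of~$H$ with the $(-1)$-eigenspace $\mathfrak s\subseteq\mathfrak t$ of~$w_0$. If $G^0$ is a torus, then $H$ is trivial.

\begin{proposition}\label{pro:detect}
If $G/G^0$ has odd order, then $\kappa^*\colon\KO^G_*\to\KO^H_*$ is injective on the torsion subgroup.
\end{proposition}

\begin{proof}
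Let $z$ be a torsion element that restricts to zero on~$G^0$. Inducing back gives $z\cdot[\R[G/G^0]]=0$. A group of odd order has no non-trivial self-dual irreducible representation. So $[\R[G/G^0]]=1+r(y)$ for some $y\in\Rep(G)$. But $z\,r(y)=r(c(z)y)=0$, and hence $z=0$. We may therefore assume that $G$ is connected.

A non-zero homogeneous torsion element has the form $\eta^e\sum_{V\in\mathcal V}[V]$, where $e\in\{1,2\}$ and $\mathcal V$ is a non-empty finite set of self-dual irreducible representations of the same type. By Lemma~\ref{lem:ring}, $\kappa^*\sum[V]=p(x)+\alpha q(x)$ for integral polynomials $p$ and~$q$. Its product with~$\eta^e$ vanishes only if $p$ is divisible by~$2$. Its complexification is $p+2q$. So it suffices to find a weight of~$H$ that has odd multiplicity in $\bigoplus_{V\in\mathcal V}V$.

Let $\check\rho$ be the sum of the positive coroots. It lies in~$\mathfrak s$, and all positive roots are positive on it. Among the highest weights of the members of~$\mathcal V$, choose $\lambda$ with $\lambda(\check\rho)$ maximal. Let $\mu$ be a weight of some $V\in\mathcal V$ with $\mu|_{\mathfrak s}=\lambda|_{\mathfrak s}$. Then $\mu(\check\rho)$ is maximal, so $\mu$ is the highest weight of~$V$. Self-duality gives $w_0\mu=-\mu$ and $w_0\lambda=-\lambda$. Thus both weights vanish on the $(+1)$-eigenspace of~$w_0$, and $\mu=\lambda$. Hence $\lambda|_{\mathfrak s}$ has multiplicity one.
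\end{proof}

Related computations with self-dual representations modulo~$2$ appear in~\cite{Zibrowius}.

\begin{proof}[Proof of Theorem~\ref{the:main}]
By Theorem~\ref{the:local}, the index is $\tr(\varphi)$. Complexification and $\kappa^*$ are symmetric monoidal functors and so preserve traces. Thus (a) follows from \cite[Theorem~3.23]{DEM}, and (b) from Theorem~\ref{the:HS} for $A=\kappa^*\Cont(X)$. The difference of two elements satisfying (a) and~(b) has zero complexification, so it is torsion. It vanishes trivially unless $d\equiv1,2\bmod4$, and by Proposition~\ref{pro:detect} in those degrees.
\end{proof}

The same argument computes traces on any dualisable real $G$-C*-algebra whose complexification belongs to the equivariant bootstrap class of~\cite{DEM}.

\begin{proof}[Proof of \textup{(i)}$\Rightarrow$\textup{(ii)} in Theorem~\ref{the:sharp}]
Let $H$ act on~$G$ by right translations through~$\kappa$, and put
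\[
D=\bigl((\Cont(G)\rtimes H)\otimes\Omega^*\bigr)\oplus\bigoplus_S\Cont(G/S)\otimes\C.
\]
Here $S$ runs through the finitely many conjugacy classes of Cartan subgroups. Then $\KO^G_*(\Cont(X)\otimes D)$ is the sum of $U(X)$ and the groups $\K^*_S(X)$. The maps induced on these determine the trace, as we have just seen.

It remains to check that $D$ has finite type. The ring $\Rep(G)$ is finitely generated, and the representation ring of a closed subgroup is finite over it~\cite{Segal}. So is $\Rep(H)$: it embeds in the representation ring of a maximal torus of~$H$, which is a finite cover of a torus in~$G$. Every $y\in\Rep(G)$ is integral over $\RO(G)$, since $y+\bar y$ and~$y\bar y$ are real. So $\Rep(G)$ is finite over $\RO(G)$, and $\RO(G)$ is Noetherian by the Artin--Tate Lemma. The groups $\KO^H_0$ and~$\KO^H_4$ embed in $\Rep(H)$, and the other $\KO^H_d$ are quotients of these. Thus $\KO^H_*$ and $\Rep(S)$ are finite over $\RO(G)$. Finally, $U(X)$ and $\K^*_S(X)$ are finitely generated over these two rings.
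\end{proof}

\section{Groups with an even number of components}\label{sec:even}

We now prove the rest of Theorem~\ref{the:sharp}. Let $\Gamma=\Z/2$ and let $\sigma$ be its real sign representation. A simple example shows that the united K-theory of subgroups is not enough.

\begin{example}
Let $\Gamma$ act on the circle by a reflection~$\rho$, and let $\varphi=\eta(\id-\rho)$. The identity has Lefschetz index $1-\sigma$, the index of the de Rham operator. The map~$\rho$ has Lefschetz index~$2$ by \cite[Section~2.6.1]{DEM}. So $\tr(\varphi)=\eta(1+\sigma)\ne0$. But $\varphi$ vanishes non-equivariantly, where $\id-\rho$ is divisible by~$2$. It also vanishes on the crossed product, where $\rho$ is inner. A factor of the form $\id-\rho$ is also used for the examples in~\cite{MSXZ}.
\end{example}

For an arbitrary coefficient algebra~$D$ we argue as follows. If $D$ detects traces, then a duality forces multiplication by~$\eta$ on certain torsion objects to factor through copies of~$D$. We construct a sequence of torsion objects for which this contradicts the ascending chain condition. The use of duality is analogous to the construction of Auslander--Reiten triangles~\cite{Happel}.

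Let $\mathcal C\subseteq\mathcal L\subseteq\KK^\Gamma$ be the thick and the localising subcategory generated by $\R$ and~$\Cont(\Gamma)$, where localising refers to countable sums. Both are closed under tensor products. Objects of~$\mathcal C$ have finitely generated K-theory. By Lemma~\ref{lem:add}, they are dualisable with duals in~$\mathcal C$. For $z\in\KO^\Gamma_*=\KO_*\oplus\KO_*\sigma$, let $z^\Gamma\in\KO_*$ be the coefficient of the trivial representation.

\subsection{A linking pairing}

The next lemma is a form of Anderson's self-duality of~$\KO$; see~\cite{HS}. We include the short proof of the equivariant version that we need.

\begin{lemma}\label{lem:link}
For $B\in\mathcal L$ with $\id_B$ annihilated by a power of~$2$, there is a natural isomorphism
\[
\KK^\Gamma_1(B,\R)\cong\Hom(\KO^\Gamma_2(B),\Q/\Z),\qquad g\mapsto\langle g,{-}\rangle.
\]
For $g_0\in\KK^\Gamma_0(B,\R)$, we have $\langle\eta g_0,z\rangle=0$ if and only if $(g_0z)^\Gamma=0$.
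\end{lemma}

\begin{proof}
Let $\mathcal U$ be the universal real UHF algebra, and form an exact triangle $\R\to\mathcal U\to I\to\R[1]$ with trivial actions. The groups $\KO_j(I)$ are $\KO_j\otimes\Q/\Z$ for $j=0,4$. For $j=2,3$ the boundary map identifies them with $\KO_{j-1}=\Z/2$. The others vanish. So $\eta\colon\KO_2(I)\to\KO_3(I)$ is bijective. The map $\eta\colon\KO_3(I)\to\KO_4(I)$ is injective, since its kernel is the image of $\KO_3(I\otimes\C)=0$. It follows that multiplication into $\KO_4(I)=\Q/\Z$ identifies $\KO_{4-j}(I)$ with $\Hom(\KO_j,\Q/\Z)$ for every~$j$.

Let $\lambda\colon\KO^\Gamma_4(I)\to\Q/\Z$ take the coefficient of the trivial representation. Consider
\[
\KK^\Gamma_{4-j}(B,I)\to\Hom(\KO^\Gamma_j(B),\Q/\Z),\qquad g\mapsto\lambda(g\circ{-}).
\]
For $B=\R$ this is the sum of two copies of the isomorphism above. For $B=\Cont(\Gamma)$ it is one copy, by the induction isomorphisms. Both sides are cohomological in~$B$ and turn countable sums into products. So the map is invertible for all $B\in\mathcal L$.

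Now $2$ is invertible on~$\mathcal U$. If a power of~$2$ annihilates~$B$, then $\KK^\Gamma_*(B,\mathcal U)=0$, so $\KK^\Gamma_{j+1}(B,I)\cong\KK^\Gamma_j(B,\R)$. This gives the pairing. The last assertion holds because $\KO_2\cong\KO_3(I)\xrightarrow{\eta}\KO_4(I)$ is injective.
\end{proof}

\subsection{Strings of representation spheres}

Let $L\in\mathcal C$ be the dual of $\Cont_0(\sigma)$ and write $L^k$ for its tensor powers. The representation~$8\sigma$ has a Spin structure. We fix a Thom isomorphism $L^8\cong\R$ and read exponents modulo~$8$. In particular, $L$ is invertible.

Pointed $\Gamma$-maps between representation spheres act covariantly on the objects~$L^k$. The inclusion $S^0\to S^\sigma$ gives $a\colon\R\to L$. The Hopf map $S(\C^2)\to\C\mathrm P^1$, with $\Gamma$ acting by conjugation, is a map $S^{1+2\sigma}\to S^{1+\sigma}$ and gives $h\colon L\to\R$. Both morphisms have degree~$0$. Tensoring on the left with~$L^k$ gives $a\colon L^k\to L^{k+1}$ and $h\colon L^{k+1}\to L^k$. The following computation is known; see~\cite{Balderrama} for much more general results.

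\begin{lemma}\label{lem:coeff}
The groups $\KK^\Gamma_0(L^j,L^k)$ are torsion-free. For each~$k$, the group $\bigoplus_{j\in\Z/8}\KK^\Gamma_1(L^j,L^k)$ is an $\F_2$-vector space with basis
\[
\eta,\quad\eta a,\quad\eta h,\quad\eta(1-\sigma).
\]
Composing any of the last three elements with $a$ or~$h$, on either side, gives a multiple of $\eta(1-\sigma)$.
\end{lemma}

\begin{proof}
By Bott periodicity, $\KK^\Gamma_*(L^k,\R)=\KO^\Gamma_*(\Cont_0(k\sigma))$ is the K-theory of the graded algebra $\Cl_k\rtimes\Gamma$. Here $\Cl_k$ has odd anticommuting generators $c_1,\dotsc,c_k$ of square~$-1$, and the generator~$g$ of~$\Gamma$ is even and anticommutes with them. The element $z=gc_1\dotsm c_k$ has parity~$k$, graded-commutes with~$\Cl_k$, and has square $(-1)^{k(k-1)/2}$. The crossed product is the graded tensor product of $\Cl_k$ and~$\R[z]$. This gives the following $\KO_*$-modules:
\[
\begin{array}{c|ccccc}
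k\bmod8&0&\pm1&\pm2&\pm3&4\\\hline
\KK^\Gamma_*(L^k,\R)&\KO_*\oplus\KO_*\sigma&\KO_*&\K_*&\KO_{*+4}&\KO_{*+4}\oplus\KO_{*+4}
\end{array}
\]
In degree~$1$, only $k=0,\pm1$ contribute. The sphere map representing~$ha$ has degree~$0$, and degree~$\pm2$ on the fixed circle. These degrees are the character values of its class in $\RO(\Gamma)$, so $ha=\pm(1-\sigma)$. This element is not divisible by any integer greater than~$1$. Hence $a$ and~$h$ generate their infinite cyclic groups, and we get the basis.

The element $\sigma$ acts on $a$ and~$h$ by signs, so $\eta(1-\sigma)$ annihilates both. The table gives $\eta aa=\eta hh=0$. Finally, $ah\in\RO(\Gamma)$ has dimension zero because $a$ vanishes non-equivariantly. So it is a multiple of $1-\sigma$.
\end{proof}

For $B\in\KK^\Gamma$, let $N_*(B)=\bigoplus_{k\in\Z/8}\KK^\Gamma_*(L^k,B)$. The morphisms $a$ and~$h$ act on this group by composition on the right. Define subgroups recursively by
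\[
Z_0(B)=0,\qquad Z_{j+1}(B)=\{y\in N_*(B)\mid ya\in Z_j(B)h+2N_*(B)\}.
\]
They form an ascending chain. They are compatible with finite sums and suspensions, and are preserved by morphisms of any degree.

Fix $n\ge1$ and let $P=\bigoplus_{k=2}^{2n+1}L^k$, with inclusions $\iota_k\colon L^k\to P$. Let $t$ be the endomorphism of~$P$ whose only non-zero components are
\[
a\colon L^{2i}\to L^{2i+1}\quad(1\le i\le n),\qquad h\colon L^{2i}\to L^{2i-1}\quad(2\le i\le n).
\]
Let $B_n\in\mathcal C$ be the cone of $2+t$.

\begin{proposition}\label{pro:string}
The object~$B_n$ is annihilated by~$16$. It is dual to $\Cont_0(Y_n\setminus\{*\})$ for a finite pointed $\Gamma$-CW-complex~$Y_n$. There is $y_n\in Z_n(B_n)$ with $\eta y_n\notin Z_{n-1}(B_n)$.
\end{proposition}

\begin{proof}
Since $t^2=0$, we have $(2+t)(2-t)=(2-t)(2+t)=4$. So $4$ annihilates both maps $P\to B_n\to P[1]$, and $16\,\id_{B_n}=0$. The matrix $2+t$ is realised by a pointed $\Gamma$-map from $\bigvee_{k=2}^{2n+1}S^{8+k\sigma}$ to itself, using a trivial suspension coordinate to add maps. Let $Y_n$ be the mapping cone of a cellular approximation of this map. Lemma~\ref{lem:add} gives the duality.

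Let $y_i\in N_0(B_n)$ be the image of~$\iota_{2i+1}$, and put $y_0=0$. The image of $(2+t)\iota_{2i}$ vanishes, so $y_ia+y_{i-1}h\in2N_*(B_n)$. Hence $y_i\in Z_i(B_n)$ by induction.

The group $N_0(P)$ is torsion-free, so $2+t$ is injective on it. Thus $N_1(B_n)$ is the cokernel of~$t$ on the $\F_2$-vector space $N_1(P)$. Using the basis of Lemma~\ref{lem:coeff}, define linear forms on $N_1(P)$ as follows. For $1\le i\le n$, let $p_i$ be the coefficient of $\iota_{2i+1}\eta$. For $2\le i\le n$, let $q_i$ be the sum of the coefficients of $\iota_{2i+1}\eta a$ and $\iota_{2i-1}\eta h$.

The map~$t$ sends $\iota_{2i}\eta$ to $\iota_{2i+1}\eta a+\iota_{2i-1}\eta h$, with the second term absent for $i=1$. It sends all other basis elements into the span of the $\iota_k\eta(1-\sigma)$. So the forms descend to $N_1(B_n)$. Lemma~\ref{lem:coeff} also gives
\[
q_i(ya)=p_i(y),\qquad q_i(yh)=p_{i-1}(y)\qquad(2\le i\le n).
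\]
We claim that $p_i$ vanishes on the degree-one part of $Z_j(B_n)$ for $i>j$. This is clear for $j=0$. If $y\in Z_{j+1}(B_n)$ has degree one, then $ya=y'h$ with $y'\in Z_j(B_n)$ of degree one. Hence $p_i(y)=p_{i-1}(y')=0$ for $i>j+1$, which proves the claim. Since $p_n(\eta y_n)=1$, we get $\eta y_n\notin Z_{n-1}(B_n)$.
\end{proof}

\subsection{Invisible correspondences with non-zero index}

\begin{proposition}\label{pro:ghost}
Let $D$ be a $\Gamma$-C*-algebra with $Z_n(D)=Z_{n-1}(D)$ for some $n\ge1$. Then there are a closed $\Gamma$-manifold~$X$ and $\varphi\in\KK^\Gamma_2(\Cont(X),\Cont(X))$ such that $\varphi$ induces zero on $\KO^\Gamma_*(\Cont(X)\otimes D)$ and $\tr(\varphi)^\Gamma=\eta^2$.
\end{proposition}

\begin{proof}
By cellular approximation \cite[Theorem~3.16]{Meyer}, there is a morphism $D'\to D$ with $D'\in\mathcal L$ that is invertible on $\KK^\Gamma_*(B,{-})$ for all $B\in\mathcal C$. Put $B=B_n$ and $A=\Cont_0(Y_n\setminus\{*\})$, with counit $\ev\colon A\otimes B\to\R$. We first find a suitable endomorphism of~$A$. For this purpose we may replace $D$ by~$D'$, so we assume $D\in\mathcal L$.

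Duality identifies $\KK^\Gamma_2(A,A)$ with the finite group $\Pi=\KO^\Gamma_2(A\otimes B)$, and the trace with composition by~$\ev$. It also identifies $\KO^\Gamma_*(A\otimes D)$ with $\KK^\Gamma_*(B,D)$. The endomorphisms that induce zero on this group form the subgroup
\[
\Pi_0=\{z\in\Pi\mid(1\otimes y)z=0\text{ for all }y\in\KK^\Gamma_*(B,D)\}.
\]
Since $\Pi$ is finite, finitely many homogeneous~$y$ suffice here. They combine to a morphism $v\colon B\to E$, where $E$ is a finite sum of suspensions of~$D$. Then $\Pi_0$ is the kernel of $(1\otimes v)_*\colon\Pi\to\KO^\Gamma_2(A\otimes E)$.

Suppose that $(\ev\circ z)^\Gamma=0$ for all $z\in\Pi_0$. By Lemma~\ref{lem:link}, the character $\langle\eta\,\ev,{-}\rangle$ of~$\Pi$ vanishes on~$\Pi_0$. Since $\Q/\Z$ is divisible, it is the pull-back of a character of $\KO^\Gamma_2(A\otimes E)$. Lemma~\ref{lem:link} applies to $A\otimes E$ as well and shows that $\eta\,\ev$ factors through $1\otimes v$. By duality, this says that
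\[
\eta\,\id_B=g\circ v\qquad\text{for some }g\in\KK^\Gamma_1(E,B).
\]
Now $vy_n\in Z_n(E)=Z_{n-1}(E)$. Hence $\eta y_n=gvy_n\in Z_{n-1}(B)$, contradicting Proposition~\ref{pro:string}. So some endomorphism in~$\Pi_0$ has a trace with trivial component~$\eta^2$.

Embed $Y_n$ as an equivariant neighbourhood retract in a representation. Then $Y_n$ is a retract of a compact invariant neighbourhood with smooth boundary, and hence of the double~$X$ of this neighbourhood. So $A$ is a direct summand of $\Cont(X)$ in~$\KK^\Gamma$. Extend the endomorphism by zero. This preserves the trace, and the induced map is still zero.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{the:sharp}]
Let $G/G^0$ have even order and let $D$ have finite type. Choose $G^0\subseteq G_1\subseteq G$ with $G_1/G^0\cong\Gamma$. Let $D_0$ be the $\Gamma$-C*-algebra of $G^0$-fixed points in $D\otimes\mathcal K(L^2G_1)$. For a $\Gamma$-C*-algebra~$B$, we have
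\[
(B\otimes D_0)\rtimes\Gamma\cong\bigl(B\otimes D\otimes\mathcal K(L^2G_1\otimes\ell^2\Gamma)\bigr)^{G_1}\cong\mathbb M_2\bigl((B\otimes D)\rtimes G_1\bigr).
\]
This gives isomorphisms
\begin{equation}\label{eq:reduce}
\KO^\Gamma_*(B\otimes D_0)\cong\KO^{G_1}_*(B\otimes D)\cong\KO^G_*(\Ind_{G_1}^GB\otimes D).
\end{equation}
They are natural for $*$-homomorphisms in~$B$, and hence for morphisms in~$\KK^\Gamma$ by its universal property.

The right hand side is a Noetherian $\RO(G)$-module for $B=\R$ and $B=\Cont(\Gamma)$, by the finite type assumption for $G/G_1$ and~$G/G^0$. So it is Noetherian for all $B\in\mathcal C$. Thus $N_*(D_0)$ is a Noetherian $\RO(G)$-module on which $a$ and~$h$ act linearly. The chain of submodules $Z_j(D_0)$ therefore stabilises, and Proposition~\ref{pro:ghost} provides a closed $\Gamma$-manifold~$X_0$ and an endomorphism~$\varphi_0$.

Let $X=G\times_{G_1}X_0$ and $\varphi=\Ind_{G_1}^G\varphi_0$. By~\eqref{eq:reduce}, $\varphi$ induces zero on $\KO^G_*(\Cont(X)\otimes D)$. Induction from a subgroup of finite index commutes with traces. Indeed, $\Ind A$ is dual to $\Ind A^*$, and the unit and counit are supported on the diagonal summand $\Ind(A^*\otimes A)$ of the tensor product. There they are the induced unit and counit, composed with $\R\to\Cont(G/G_1)$ and $\Cont(G/G_1)\to\mathcal K(\ell^2(G/G_1))$, respectively. Hence $\tr(\varphi)=\Ind_{G_1}^G\tr(\varphi_0)$. By Frobenius reciprocity, the coefficient of the trivial representation in this element is $\tr(\varphi_0)^\Gamma=\eta^2\ne0$.

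Finally, $\varphi$ is represented by a smooth correspondence by~\cite{EM:corr}. It induces the same map as the empty correspondence but has a different Lefschetz index.
\end{proof}

\end{document}
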